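\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\mres}{\mathbin{\llcorner}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dm}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title{A short proof of the higher integrability of the gradient
for the Thermal Insulation problem}
\author{Claude}
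\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Labourie and Milakis showed that local minimizers of the thermal insulation
    problem have their gradient in $L^{2p}_{\loc}$ for some $p>1$. We give an
    elementary proof of their estimate in every dimension. It combines the
    density lower bound for the jump set, two explicit competitors and a
    stopping time argument. It needs no $\varepsilon$-regularity theorem,
    uniform rectifiability, porosity of the singular part or boundary Schauder
    estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega \subset \R^n$, $n \geq 2$, be a bounded body kept at temperature $1$.
In the thermal insulation problem, one looks for the best layer of insulator to put around $\Omega$.
In the relaxed formulation, the unknown is the temperature $u \in \SBV(\R^n)$, extended by $0$ beyond the insulator.
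It equals $1$ on $\Omega$ and minimizes
\begin{equation}
    \FF(u) := \int_{\R^n} \abs{\nabla u}^2 \dm\LL^n
    + \int_{J_u} \big((u^+)^2 + (u^-)^2\big) \dm\HH^{n-1} + \LL^n(\{u > 0\}),
\end{equation}
where $u^\pm$ are the two traces of $u$ on its jump set $J_u$.
The basic theory is due to Caffarelli--Kriventsov~\cite{CK}, Bucur--Luckhaus~\cite{BL} and Bucur--Giacomini~\cite{BG}.
Minimizers exist, their nonzero values stay above some $\delta > 0$, and their jump set satisfies a density lower bound of De~Giorgi--Carriero--Leaci type.

Labourie and Milakis~\cite{LM} proved that $\abs{\nabla u}^2 \in L^p_{\loc}(\R^n \setminus \overline{\Omega})$ for some $p > 1$, with a scale-invariant estimate.
The purpose of this article is to give a short proof of the same estimate under the same assumptions (Theorem~\ref{thm_integrability}).

For the Mumford--Shah functional, the corresponding statement was a conjecture of De Giorgi.
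De Lellis and Focardi~\cite{DLF} settled it in the plane through a reverse H\"older inequality, which depends on the structure of planar minimal partitions.
De Philippis and Figalli~\cite{DPF} settled it in all dimensions through the porosity of the singular part~\cite{Rigot}.
The article~\cite{LM} takes the second route, as do the other extensions known to us~\cite{PS,LL1,FLS}.
For thermal insulation, this route requires the uniform rectifiability of the free boundary, Kriventsov's $\varepsilon$-regularity theorem~\cite{Kriventsov}, gradient estimates up to the boundary for a Robin problem, and an iterated covering.

We use none of these tools.
Apart from textbook facts, the only result that we quote for the proof is the density lower bound (Proposition~\ref{prop_density}), which is also the starting point of~\cite{LM}.
The argument has three steps.
\begin{enumerate}
    \item
        Removing a piece of the insulator gives a Sobolev inequality with no boundary term.
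        Lowering the temperature gives a Caccioppoli inequality, in which the energy of a set $\{u \in S\}$ is controlled by the length of $S \subset \R$ (Section~\ref{sec_generalities}).
    \item
        By the Sobolev inequality, the points of a ball where a fractional maximal function of $\nabla u$ is small are mapped by $u$ into a bounded number of short intervals.
        The Caccioppoli inequality then bounds their energy (Section~\ref{sec_reverse}).
    \item
        This bound improves itself, in the manner of Gehring's lemma (Section~\ref{sec_integrability}).
\end{enumerate}
Section~\ref{sec_dimension} recalls the known consequence for the singular part.

Several ingredients have a history.
Competitors of the form $u \mathbf{1}_{\R^n \setminus E}$ are a standard tool for this problem~\cite{BL,CK}.
The idea that minimality forces isoperimetric inequalities in the complement of a surface appears in David--Semmes~\cite{DS}, and the passage from sets to functions is the coarea argument of Federer--Fleming and Maz'ya.
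Lemma~\ref{lem_slab} is an iteration in the style of De Giorgi under a Morrey-type assumption.
Our finite families of intervals are reminiscent of the finiteness of traces for planar Mumford--Shah and Griffith minimizers, obtained in~\cite{LL2,LLL} with John domains.
Finally, the stopping time and the differential inequality of Lemma~\ref{lem_technical} are modelled on Gehring~\cite{Gehring}, except that we run them towards small levels instead of large ones.

\section{Generalities about minimizers}\label{sec_generalities}

\subsection{Definition}

\textbf{Notations}.
Throughout, $X$ is an open subset of $\R^n$ and $\delta \in (0,1)$ is fixed.
We write $B(x,r)$ for open balls and $\omega_n$ for the volume of the unit ball.
Integrals with no specified measure are taken with respect to $\LL^n$.
A set is \emph{$t$-separated} if its points are at mutual distance at least $t$.
Unless stated otherwise, $C \geq 1$ depends only on $n$, $\delta$ and may vary between occurrences.
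The facts that we need about $\BV$ functions are listed in Appendix~\ref{appendix_bv}.

For $v \in \SBV_{\loc}(X)$ and a ball $B$ with $\overline{B} \subset X$, we set
\begin{equation*}
    \FF(v;B) := \int_B \abs{\nabla v}^2
    + \int_{J_v \cap \overline{B}} \big((v^+)^2 + (v^-)^2\big) \dm\HH^{n-1}
    + \LL^n(\{v > 0\} \cap B).
\end{equation*}
We work with the same class of functions as~\cite{LM}.

\begin{defi}
    A \emph{local minimizer} is a function $u \in \SBV_{\loc}(X)$, with values in $\{0\} \cup [\delta,\delta^{-1}]$ almost everywhere, such that $\FF(u;B) \leq \FF(v;B)$ whenever $\overline{B} \subset X$ and $v \in \SBV_{\loc}(X)$ agrees with $u$ almost everywhere outside $\overline{B}$.
\end{defi}

From now on, $u$ is a local minimizer and $K$ is the support of $\HH^{n-1} \mres J_u$ in $X$.
On $J_u$, the traces $u^\pm$ are distinct elements of $\{0\} \cup [\delta,\delta^{-1}]$, so $(u^+)^2 + (u^-)^2 \geq \delta^2$.
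Comparing $u$ with $u \mathbf{1}_{X \setminus B(x,s)}$ and letting $s \uparrow r$, we get
\begin{equation}\label{eq_upper}
    \int_{B(x,r)} \abs{\nabla u}^2 + \HH^{n-1}(J_u \cap B(x,r)) \leq C r^{n-1}
    \quad \text{for all } B(x,r) \subset X.
\end{equation}
In $X \setminus K$, the function $u$ belongs to $W^{1,2}_{\loc}$.
So does $\mathbf{1}_{\{u > 0\}} = \min\{1, u/\delta\}$, which is therefore locally constant there.
Thus $X \setminus K$ splits into an open set $A$ where $u \geq \delta$ and an open set where $u = 0$.
A small smooth perturbation supported in $A$ affects only the Dirichlet term.
Hence $u$ is harmonic in $X \setminus K$, where we always use its smooth representative.

\subsection{Properties}

The following estimate belongs to the existence theory.
We quote it from~\cite[Theorem 5.1]{CK}; see~\cite[Section 2.3]{Kriventsov} for the local formulation and~\cite{BL} for another proof.

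\begin{prop}[Density lower bound]\label{prop_density}
    There are $r_0 \in (0,1]$ and $C \geq 1$, depending on $n$, $\delta$, such that
    \begin{equation}\label{eq_lower}
        \HH^{n-1}(J_u \cap B(x,r)) \geq C^{-1} r^{n-1}
    \end{equation}
    whenever $x \in K$, $0 < r \leq r_0$ and $B(x,r) \subset X$.
\end{prop}

It enters the proof only through the next statement.

\begin{cor}\label{cor_distance}
    We have $\LL^n(K) = 0$. If $0 < r \leq r_0$ and $B(z,2r) \subset X$, then
    \begin{equation}\label{eq_distance}
        \fint_{B(z,r)} \dist(\cdot,K)^{-3/4} \leq C r^{-3/4}.
    \end{equation}
\end{cor}

\begin{proof}
    Let $0 < t \leq r/2$ and let $(y_i)$ be a maximal $t$-separated subset of $K \cap B(z,3r/2)$.
    The balls $B(y_i,t/2)$ are disjoint and lie in $B(z,2r)$.
    By \eqref{eq_upper} and \eqref{eq_lower}, there are at most $C (r/t)^{n-1}$ of them.
    The set $B(z,r) \cap \{\dist(\cdot,K) < t\}$ is covered by the balls $B(y_i,2t)$, so its measure is at most $C t r^{n-1}$.
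    Letting $t \to 0$ gives the first claim, and summing over $t = 2^{-k} r$, $k \geq 1$, gives the second.
\end{proof}

We now introduce our two competitors.
We call \emph{test function} any function $f = \eta\, \phi(u)$, where
\begin{itemize}
    \item $\eta \colon \R^n \to [0,1]$ is Lipschitz and vanishes outside a ball $B$ with $\overline{B} \subset X$;
    \item $\phi \colon \R \to [0,\infty)$ is Lipschitz and $\phi(0) = 0$.
\end{itemize}
By the chain rule, $f \in \SBV(\R^n)$ and $\HH^{n-1}(J_f \setminus J_u) = 0$, and the traces of $f$ on the two sides of $J_u$ are $f^\pm = \eta\, \phi(u^\pm)$.
The point of the next lemma is that the jumps of $f$ do not appear on the right-hand side.

\begin{lem}[Sobolev inequality]\label{lem_sobolev}
    Every test function $f$ satisfies
    \begin{equation}
        \Big(\int f^{\frac{n}{n-1}}\Big)^{\frac{n-1}{n}} \leq C \int \abs{\nabla f}.
    \end{equation}
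\end{lem}

\begin{proof}
    For almost every $t > 0$, the set $E_t := \{f > t\} \subset B$ has finite perimeter and $f^\pm \neq t$ holds $\HH^{n-1}$-a.e.\ on $J_u$.
    For such $t$, we compare $u$ with
    \begin{equation*}
        v := u \mathbf{1}_{X \setminus E_t}.
    \end{equation*}
    The Dirichlet and volume terms do not increase.
    At $\HH^{n-1}$-a.e.\ point of $J_u$, the traces of $v$ are $u^\pm \mathbf{1}_{\{f^\pm < t\}}$.
    Outside $J_u$, up to an $\HH^{n-1}$-null set, $v$ can only jump on $\partial^* E_t$, where one trace is $0$ and the other is at most $\delta^{-1}$.
    Minimality therefore gives
    \begin{equation*}
        \sum_{\pm} \int_{J_u \cap \{f^\pm > t\}} (u^\pm)^2 \dm\HH^{n-1}
        \leq \delta^{-2}\, \HH^{n-1}(\partial^* E_t \setminus J_u).
    \end{equation*}
    Since $\phi(0) = 0$, we have $u^\pm \geq \delta$ wherever $f^\pm > 0$.
    We integrate in $t$ and use the coarea formula to obtain
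    \begin{equation*}
        \int_{J_u} (f^+ + f^-) \dm\HH^{n-1}
        \leq \delta^{-4} \abs{Df}(\R^n \setminus J_u) = \delta^{-4} \int \abs{\nabla f}.
    \end{equation*}
    Hence $\abs{Df}(\R^n) \leq (1 + \delta^{-4}) \int \abs{\nabla f}$, and the Sobolev inequality in $\BV(\R^n)$ concludes the proof.
\end{proof}

\begin{lem}[Caccioppoli inequality]\label{lem_caccioppoli}
    If $\overline{B}(z,2r) \subset X$ and $S \subset \R$ is a finite union of bounded intervals, then
    \begin{equation}
        \int_{B(z,r) \cap \{u \in S\}} \abs{\nabla u}^2
        \leq \frac{\LL^1(S)}{r} \int_{B(z,2r)} \abs{\nabla u}.
    \end{equation}
\end{lem}

\begin{proof}
    Let $\phi(s) := \LL^1(\{\sigma \in S : 0 < \sigma < s\})$.
    Let $\eta$ be a $r^{-1}$-Lipschitz cut-off equal to $1$ on $B(z,r)$ and to $0$ outside $B(z,2r)$.
    The test function $f := \eta\,\phi(u)$ satisfies $0 \leq f \leq u$.
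    For $0 < t < 1$, we compare $u$ with
    \begin{equation*}
        v := u - t f.
    \end{equation*}
    As $0 \leq v \leq u$ and $\HH^{n-1}(J_v \setminus J_u) = 0$, the surface and volume terms do not increase.
    So the Dirichlet term cannot decrease, and letting $t \to 0$ yields $\int \nabla u \cdot \nabla f \leq 0$.
    In other words,
    \begin{equation*}
        \int \eta\, \mathbf{1}_S(u) \abs{\nabla u}^2 \leq - \int \phi(u)\, \nabla u \cdot \nabla \eta.
    \end{equation*}
    The lemma follows because $0 \leq \phi \leq \LL^1(S)$.
\end{proof}

\section{A weak reverse H\"older inequality}\label{sec_reverse}

We set $g := \abs{\nabla u}$ in $X \setminus K$ and $g := 0$ on $K$.
For $B(x,r) \subset X$, we consider the fractional maximal function
\begin{equation}\label{eq_maximal}
    M_r g(x) := \sup_{k = 0,1,2,\ldots} 2^{-3k/4} \fint_{B(x,2^{-k} r)} g.
\end{equation}
Any exponent in $(\frac12,1)$ could replace $\frac34$ throughout the article.
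The next proposition takes the place of porosity in our proof.

\begin{prop}\label{prop_reverse}
    If $B(z,4r) \subset X$ and $\lambda > 0$, then
    \begin{equation}
        \int_{B(z,r) \cap \{M_r g \leq \lambda\}} g^2 \leq C \lambda \int_{B(z,2r)} g.
    \end{equation}
\end{prop}

The set $K$ may cut a ball into several pieces, so a bound on $M_r g(x)$ does not keep $u$ close to $u(x)$ in all of $B(x,r)$.
We show that it does so in a fixed proportion of this ball.

\begin{lem}\label{lem_slab}
    There is $\theta > 0$, depending on $n$, $\delta$, with the following property.
    If $x \in A$, $\overline{B}(x,r) \subset X$, $\lambda > 0$ and $M_r g(x) \leq \lambda$, then
    \begin{equation}
        \LL^n\big(\{y \in A \cap B(x,r) : \abs{u(y) - u(x)} < \lambda r / \theta\}\big) \geq \theta r^n.
    \end{equation}
\end{lem}

\begin{proof}
    The constant $\theta$ is chosen below. For $k \geq 0$, we put $r_k := 2^{-k} r$, $\tau_k := 2^{-k/4} \lambda r / \theta$ and
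    \begin{equation*}
        V_k := \{y \in A \cap B(x,r_k) : \abs{u(y) - u(x)} < \tau_k\},
        \qquad a_k := r_k^{-n} \LL^n(V_k).
    \end{equation*}
    We have to show that $a_0 \geq \theta$. The assumption $M_r g(x) \leq \lambda$ reads
    \begin{equation}\label{eq_morrey}
        \int_{B(x,r_k)} g \leq \omega_n \theta\, \tau_k\, r_k^{n-1} \quad \text{for all } k \geq 0.
    \end{equation}
    Let $\eta$ be a $(2/r_k)$-Lipschitz cut-off equal to $1$ on $B(x,r_{k+1})$ and to $0$ outside $B(x,r_k)$.
    As $\tau_k - \tau_{k+1} \geq \tau_k/7$, there is a $(7/\tau_k)$-Lipschitz function $\psi \colon \R \to [0,1]$ such that $\psi(s) = 1$ for $\abs{s - u(x)} \leq \tau_{k+1}$ and $\psi(s) = 0$ for $\abs{s - u(x)} \geq \tau_k$.
    Then $f := \eta\, \psi(u) \mathbf{1}_A$ is a test function, with $\phi(s) = \psi(s) \min\{1, \abs{s}/\delta\}$.
    It equals $1$ on $V_{k+1}$, and almost everywhere
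    \begin{equation*}
        \abs{\nabla f} \leq \frac{2}{r_k} \mathbf{1}_{V_k} + \frac{7}{\tau_k}\, g\, \mathbf{1}_{B(x,r_k)}.
    \end{equation*}
    We apply Lemma~\ref{lem_sobolev} and \eqref{eq_morrey}, and divide by $r_{k+1}^{n-1}$. This gives
    \begin{equation}\label{eq_iteration}
        a_{k+1}^{1 - 1/n} \leq C_1 (a_k + \theta),
    \end{equation}
    where $C_1$ depends only on $n$, $\delta$.
    We choose $\theta := \min\{\omega_n, (2 C_1)^{-n}\}$.
    If $a_{k+1} \geq \theta$, then \eqref{eq_iteration} implies $a_k \geq C_1^{-1} \theta^{1-1/n} - \theta \geq \theta$.
    On the other hand, $A$ is open, $u$ is Lipschitz near $x$ and $r_k/\tau_k \to 0$.
    So for large $k$, we have $V_k = B(x,r_k)$ and $a_k = \omega_n \geq \theta$.
    By downward induction, $a_0 \geq \theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_reverse}]
    Since $g = 0$ outside $A$, it is enough to integrate over $F := A \cap B(z,r) \cap \{M_r g \leq \lambda\}$.
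    Let $\tau := \lambda r/\theta$ and let $\{s_1,\ldots,s_N\}$ be a maximal $2\tau$-separated subset of the bounded set $u(F)$.
    The sets
    \begin{equation*}
        \{y \in A \cap B(z,2r) : \abs{u(y) - s_i} < \tau\}, \qquad i = 1,\ldots,N,
    \end{equation*}
    are disjoint, and each has measure at least $\theta r^n$ by Lemma~\ref{lem_slab}.
    Hence $N \leq 2^n \omega_n/\theta$.
    By maximality, $u(F)$ is contained in $S := \bigcup_i (s_i - 2\tau, s_i + 2\tau)$, and $\LL^1(S) \leq 4 N \tau \leq C \lambda r$.
    We conclude by applying Lemma~\ref{lem_caccioppoli} to $S$.
\end{proof}

\section{Higher integrability of the gradient}\label{sec_integrability}

\begin{thm}[Labourie--Milakis~\cite{LM}]\label{thm_integrability}
    There are $r_0 \in (0,1]$, $C \geq 1$ and $p > 1$, depending only on $n$, $\delta$, such that every local minimizer $u$ in $X$ satisfies
    \begin{equation}
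        \int_{B(x,r/2)} \abs{\nabla u}^{2p} \leq C r^{n-p}
    \end{equation}
    whenever $0 < r \leq r_0$ and $B(x,r) \subset X$.
\end{thm}

Minimality plays no further role.
We reduce the theorem to a lemma of real analysis, which is stated and proved afterwards.

\begin{proof}[Proof of Theorem~\ref{thm_integrability}]
    Let $r_0$ be given by Proposition~\ref{prop_density}.
    We apply Lemma~\ref{lem_technical} to
    \begin{equation*}
        \tilde{g}(y) := r^{1/2} g(x + r y), \qquad \tilde{K} := \{y \in B(0,1) : x + r y \in K\}.
    \end{equation*}
    Outside $\tilde{K}$, the function $\tilde{g}$ is the norm of a harmonic vector field, so it is continuous and subharmonic.
    Assumption (i) is \eqref{eq_upper} after rescaling.
    Assumption (ii) follows from Corollary~\ref{cor_distance}, because $d \geq \min\{\dist(\cdot,\tilde{K}), s\}$ on $B(z,s)$ when $B(z,2s) \subset B(0,1)$.
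    Assumption (iii) is Proposition~\ref{prop_reverse}, whose statement is invariant under dilations and under multiplication of $g$ by a constant.
    Finally, $\int_{B(0,1/2)} \tilde{g}^{2p} = r^{p-n} \int_{B(x,r/2)} \abs{\nabla u}^{2p}$.
\end{proof}

\begin{lem}\label{lem_technical}
    Let $B := B(0,1)$, let $K \subset B$ be a relatively closed set of measure zero and let $d := \dist(\cdot, K \cup \partial B)$.
    Let $g \geq 0$ be continuous and subharmonic in $B \setminus K$, and zero elsewhere.
    Define $M_s g$ as in \eqref{eq_maximal}. Suppose that, for some $C_0 \geq 1$,
    \begin{enumerate}[label = (\roman*)]
        \item
            $\displaystyle \int_{B(z,s)} g^2 \leq C_0 s^{n-1}$ whenever $B(z,s) \subset B$;
        \item
            $\displaystyle \fint_{B(z,s)} d^{-3/4} \leq C_0 s^{-3/4}$ whenever $B(z,2s) \subset B$;
        \item
            $\displaystyle \int_{B(z,s) \cap \{M_s g \leq \lambda\}} g^2 \leq C_0 \lambda \int_{B(z,2s)} g$ whenever $B(z,4s) \subset B$ and $\lambda > 0$.
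    \end{enumerate}
    Then $\int_{B(0,1/2)} g^{2p} \leq C$ for some $p > 1$ and $C \geq 1$ depending only on $n$, $C_0$.
\end{lem}

\begin{proof}
    In this proof, all constants depend only on $n$, $C_0$. On $B \setminus K$, we define
    \begin{equation*}
        \rho(x) := 1 - \abs{x}, \qquad w := d^{3/4} g, \qquad \mu := \rho\, g^2 \LL^n.
    \end{equation*}
    Note that $\mu(B) \leq C_0$ and that $w > 0$ $\mu$-almost everywhere.
    By subharmonicity and (i), we have $g(x)^2 \leq \fint_{B(x,d(x))} g^2 \leq C/d(x)$.
    Thus $w \leq C g^{-1/2}$ where $g > 0$, that is,
    \begin{equation}\label{eq_inclusion}
        \{g > t\} \subset \{w \leq C t^{-1/2}\} \quad \text{for all } t > 0.
    \end{equation}
    So we need to show that the set where $w$ is \emph{small} carries little energy.
    This will follow from the inequality
    \begin{equation}\label{eq_level}
        \mu(\{w \leq \lambda\}) \leq C_2 \lambda \Big(1 + \int_{\{w > \lambda\}} \frac{\dm\mu}{w}\Big)
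        \quad \text{for all } \lambda > 0.
    \end{equation}
    We prove \eqref{eq_level} in Steps 1 and 2, where $\lambda$ is fixed.

    \medskip
    \emph{Step 1. Stopping radii.}
    We say that a ball $B(x,s)$ is \emph{heavy} if
    \begin{equation*}
        \fint_{B(x,s)} g > 2 C_0 \lambda s^{-3/4}.
    \end{equation*}
    For $x \in B \setminus K$ with $w(x) \leq \lambda$, let $r(x)$ be the smallest dyadic number $r \in 2^{\Z}$ that satisfies at least one of the following conditions:
    \begin{enumerate}[label = (\alph*)]
        \item $8r > \rho(x)$;
        \item $4r > d(x)$ and $B(x,2r)$ is heavy.
    \end{enumerate}
    It exists because both conditions fail for small $r$ and (a) holds for large $r$.
    We claim that $r = r(x)$ satisfies
    \begin{equation}\label{eq_stop}
        4r \leq \rho(x) \qquad \text{and} \qquad \min\{g(x), M_r g(x)\} \leq 2 C_0 \lambda r^{-3/4}.
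    \end{equation}
    The first inequality holds because $r/2$ fails (a).
    If $2r \leq d(x)$, the second holds because $g(x) \leq \lambda d(x)^{-3/4} \leq \lambda r^{-3/4}$.
    If $2r > d(x)$, let $s_0$ be the dyadic number in $(d(x)/2, d(x)]$, so that $s_0 \leq r$.
    For dyadic $s \in [s_0,r]$, the radius $s/2$ fails (b) although $4 (s/2) > d(x)$, so $B(x,s)$ is not heavy.
    For $s < s_0$, subharmonicity gives $\fint_{B(x,s)} g \leq \fint_{B(x,s_0)} g$, so $B(x,s)$ is not heavy either.
    Hence $M_r g(x) \leq 2 C_0 \lambda r^{-3/4}$, and the claim is proved.

    \medskip
    \emph{Step 2. Summation over scales.}
    For dyadic $r \leq 1/4$, let $F_r$ be the Borel set of points $x$ such that $w(x) \leq \lambda$ and $r(x) = r$.
    These sets partition $\{w \leq \lambda\}$.
    Let $z \in F_r$.
    By \eqref{eq_stop}, we have $B(z,4r) \subset B$ and $\frac12 \rho(z) \leq \rho \leq \frac32 \rho(z)$ on $B(z,2r)$.
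    We split $F_r \cap B(z,r)$ according to which term attains the minimum in \eqref{eq_stop}.
    Where it is $g$, we use $g^2 \leq 2 C_0 \lambda r^{-3/4} g$, and where it is $M_r g$, we use (iii).
    This yields
    \begin{equation}\label{eq_local}
        \mu(F_r \cap B(z,r)) \leq C \lambda r^{-3/4} \rho(z) \int_{B(z,2r)} g.
    \end{equation}
    If $z$ stopped because of (a), then $\rho(z) < 8r$.
    If it stopped because of (b), then $d < 6r$ on $B(z,2r)$ and this ball is heavy. In that case, (ii) gives
    \begin{equation*}
        \fint_{B(z,2r)} g\, \mathbf{1}_{\{w \leq \lambda\}}
        \leq \lambda \fint_{B(z,2r)} d^{-3/4}
        \leq C_0 \lambda (2r)^{-3/4}
        \leq \frac12 \fint_{B(z,2r)} g,
    \end{equation*}
    so at least half of the integral in \eqref{eq_local} comes from $\{w > \lambda\}$.
    In both cases,
    \begin{equation}\label{eq_local2}
        \mu(F_r \cap B(z,r)) \leq C \lambda \int_{B(z,2r)}
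        \big(r^{1/4} + r^{-3/4} \rho\, \mathbf{1}_{\{w > \lambda,\ d < 6r\}}\big)\, g.
    \end{equation}
    Let $z$ run through a maximal $r$-separated subset of $F_r$.
    The balls $B(z,r)$ cover $F_r$, and no point lies in more than $5^n$ of the balls $B(z,2r)$.
    Summing \eqref{eq_local2}, we get
    \begin{equation*}
        \mu(F_r) \leq C \lambda r^{1/4} \int_B g + C \lambda r^{-3/4} \int_{\{w > \lambda,\ d < 6r\}} \rho\, g.
    \end{equation*}
    Now we sum over dyadic $r \leq 1/4$.
    We have $\sum r^{1/4} \leq C$ and $\sum_{r > d/6} r^{-3/4} \leq C d^{-3/4}$, and $\int_B g \leq C$ by (i).
    Therefore
    \begin{equation*}
        \mu(\{w \leq \lambda\}) \leq C \lambda + C \lambda \int_{\{w > \lambda\}} \rho\, g\, d^{-3/4}.
    \end{equation*}
    This is \eqref{eq_level}, since $g\, d^{-3/4} = g^2/w$.

    \medskip
    \emph{Step 3. Conclusion.}
    For $\lambda > 0$, let
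    \begin{equation*}
        h(\lambda) := \lambda + \int \min\Big\{1, \frac{\lambda}{w}\Big\} \dm\mu
        = \int_0^\lambda \Big(1 + \int_{\{w > t\}} \frac{\dm\mu}{w}\Big) \dm t,
    \end{equation*}
    where the equality comes from Fubini's theorem.
    The function $h$ is finite and locally absolutely continuous.
    By \eqref{eq_level}, for almost every $\lambda$,
    \begin{equation*}
        h(\lambda) = \mu(\{w \leq \lambda\}) + \lambda h'(\lambda) \leq (1 + C_2)\, \lambda h'(\lambda).
    \end{equation*}
    Thus $\lambda^{-\varepsilon} h(\lambda)$ is nondecreasing, where $\varepsilon := (1 + C_2)^{-1}$.
    For $\lambda \leq 1$, we deduce that
    \begin{equation*}
        \mu(\{w \leq \lambda\}) \leq h(\lambda) \leq h(1) \lambda^\varepsilon \leq (1 + C_0) \lambda^\varepsilon.
    \end{equation*}
    The resulting bound on $\mu(\{w \leq \lambda\})$ also holds for $\lambda > 1$, because $\mu(B) \leq C_0$.
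    By \eqref{eq_inclusion}, we get $\mu(\{g > t\}) \leq C t^{-\varepsilon/2}$ for all $t > 0$.
    As $\rho \geq 1/2$ on $B(0,1/2)$, it follows that
    \begin{equation*}
        \frac12 \int_{B(0,1/2)} g^{2 + \varepsilon/4} \leq \int g^{\varepsilon/4} \dm\mu
        \leq \mu(B) + \frac{\varepsilon}{4} \int_1^\infty t^{\varepsilon/4 - 1} \mu(\{g > t\}) \dm t \leq C.
    \end{equation*}
    The lemma holds with $p := 1 + \varepsilon/8$.
\end{proof}

\section{Dimension of the singular part}\label{sec_dimension}

We recall how~\cite{LM}, following~\cite{AFH}, passes from Theorem~\ref{thm_integrability} to a dimension estimate.
This deduction is not new and, unlike the previous sections, it relies on the regularity theory of $K$.

Let $\Sigma$ be the set of points of $K$ that are not regular in the sense of~\cite{LM}; near a regular point, $K$ is a union of two ordered, possibly equal, $C^{1,\alpha}$ graphs.
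H\"older's inequality gives
\begin{equation*}
    \Big(r^{1-n} \int_{B(x,r)} \abs{\nabla u}^2\Big)^p \leq C r^{p-n} \int_{B(x,r)} \abs{\nabla u}^{2p}.
\end{equation*}
Since $\abs{\nabla u}^{2p} \in L^1_{\loc}(X)$, the right-hand side tends to $0$ with $r$ at $\HH^{n-p}$-a.e.\ point $x$, as a consequence of~\cite[Theorem 2.56]{AFP}.
By~\cite[Theorem 8.2]{CK}, the points of $\Sigma$ where the left-hand side tends to $0$ form a set of dimension at most $n-8$, which is empty if $n \leq 7$.
Hence $\Sigma$ has Hausdorff dimension at most $\max\{n-p, n-8\} < n-1$.

\appendix

\section{Facts about \texorpdfstring{$\BV$}{BV} functions}\label{appendix_bv}

All references in this appendix are to~\cite{AFP}.
We write $\partial^* E$ for the reduced boundary of a set $E$ of finite perimeter.

\begin{enumerate}
    \item
        \emph{Structure} (Theorem 3.78 and Section 4.1).
        If $v \in \SBV_{\loc}(X)$, then $\HH^{n-1}$-a.e.\ point of $X \setminus J_v$ is a Lebesgue point of $v$, and
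        \begin{equation*}
            \abs{Dv} = \abs{\nabla v}\, \LL^n + \abs{v^+ - v^-}\, \HH^{n-1} \mres J_v.
        \end{equation*}
        A set $E$ of finite perimeter has density $0$ or $1$ at $\HH^{n-1}$-a.e.\ point outside $\partial^* E$ (Theorem 3.61).

    \item
        \emph{Chain rule} (Theorems 3.96 and 3.99).
        Bounded $\SBV_{\loc}$ functions are stable under products and under composition with a Lipschitz function $\phi \colon \R \to \R$.
        Their approximate gradients obey the usual rules.
        In particular $\nabla (\phi(v)) = \phi'(v) \nabla v$, where $\nabla v = 0$ almost everywhere on the preimage of any $\LL^1$-null set.

    \item
        \emph{Coarea formula} (Theorems 3.40 and 3.59).
        If $f \in \BV(\R^n)$ is nonnegative, then $\{f > t\}$ has finite perimeter for almost every $t > 0$ and, for every Borel set $G$,
        \begin{equation*}
            \abs{Df}(G) = \int_0^\infty \HH^{n-1}(G \cap \partial^* \{f > t\}) \dm t.
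        \end{equation*}

    \item
        \emph{Sobolev inequality} (Theorem 3.47).
        If $f \in \BV(\R^n)$, then
        \begin{equation*}
            \lVert f \rVert_{L^{n/(n-1)}(\R^n)} \leq C(n) \abs{Df}(\R^n).
        \end{equation*}
\end{enumerate}

\end{document}
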